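\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{bq}[thm]{Main Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\xhdr}[1]{\paragraph{#1.}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\coll}{\mathcal{X}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\dlow}{d_{\mathrm{low}}}
\newcommand{\dup}{d_{\mathrm{up}}}

\begin{document}
\pagenumbering{gobble}

\title{Language Generation From Contaminated Enumeration:\\
Tight Trade-offs Among Noise, Hallucination, and Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Language models are trained on data that contain errors, and are expected to produce text that is both correct and varied. We study these demands in the model of \emph{language generation in the limit}, where an algorithm sees examples from an unknown member $K$ of a countable collection of languages and must produce new strings of $K$. With clean data, the best lower density that its outputs can have in $K$ is $1/2$, or $1-1/e$ with randomization. Mehrotra, Velegkas, Yu, and Zhou showed that no positive guarantee holds for all collections once infinitely many examples may be wrong. The optimal density for a given collection was left undetermined.

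We determine it for every countable collection and every target. Let $\rho(K)$ be the infimum of the lower densities in $K$ of the infinite sets obtained by intersecting $K$ with finitely many languages of the collection. Under vanishing or constant noise rates, whenever generation is possible at all, the optimal lower density is $\rho(K)/2$ for deterministic algorithms and $(1-1/e)\rho(K)$ for randomized ones.

We also determine how much breadth is regained if the algorithm may hallucinate $\lambda$ times per noisy example. For $\lambda<1$ the optimum is $\gamma(1)\rho(K)+\gamma(\lambda)(1-\rho(K))$, where $\gamma(\lambda)=\lambda/(1+\lambda)$ for deterministic algorithms and $\gamma(\lambda)=\lambda(1-e^{-1/\lambda})$ for randomized ones. A ratio $\lambda<1$ is achievable only when hallucinations can be made finite in number. At $\lambda=1$, the clean-data densities are achievable for every countable collection, with no bound on the noise.
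\end{abstract}

\newpage
\tableofcontents
\newpage
\pagenumbering{arabic}

\section{Introduction}

Large language models learn from corpora that are far too big to check, and part of what they read is wrong. They are nevertheless expected to produce correct text, and a wide range of it. To understand when this is possible in principle, it helps to set aside architectures and distributional assumptions, as Gold and Angluin did in their study of language identification \cite{gold,angluin}.

Kleinberg and Mullainathan \cite{km} proposed such a model for generation. There is a countable collection $\coll=\{L_1,L_2,\dots\}$ of infinite languages. We identify strings with the positive integers $\N$, and we list a finite collection with repetitions. An adversary picks a target $K\in\coll$ and shows a \emph{stream} $x_1,x_2,\dots$ of distinct strings, which in the original model is an enumeration of $K$. After seeing $x_t$, the algorithm outputs a string $o_t$ that is \emph{unused}, meaning that it has been neither shown nor output before. The algorithm \emph{generates in the limit} if $o_t\in K$ for all large $t$. Kleinberg and Mullainathan proved that this can be done for every countable collection, although identifying $K$ is usually impossible.

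\xhdr{Breadth from Clean Data}
An algorithm can succeed in this sense while confining itself to a tiny part of $K$. Strong forms of breadth turn out to be incompatible with validity \cite{cp,kmv}, and Kleinberg and Wei \cite{kw-density} introduced a quantitative form based on density. For $A\subseteq\N$, write $A(N)=|A\cap[N]|$, where $[N]=\{1,\dots,N\}$.

\begin{defn}
The \emph{lower} and \emph{upper densities} of $A$ in an infinite set $K$ are
\[
\dlow(A,K)=\liminf_{N\to\infty}\frac{(A\cap K)(N)}{K(N)},
\qquad
\dup(A,K)=\limsup_{N\to\infty}\frac{(A\cap K)(N)}{K(N)}.
\]
\end{defn}

Throughout, $C=\{x_1,x_2,\dots\}$ is the set of examples and $O=\{o_1,o_2,\dots\}$ is the set of outputs. The quantity of interest is $\dlow(O,K)$, called the \emph{element-based} lower density. For clean data its optimal value is known. Kleinberg and Wei \cite{kw-partial} showed that deterministic algorithms can achieve $1/2$ on every countable collection, and $\alpha/2$ when $C$ is a subset of $K$ of lower density $\alpha$. Cai, Li, Shen, Wang, and Zhang \cite{cai} showed that randomized algorithms can achieve $1-1/e$ when the enumeration is fixed in advance. Both constants are optimal.

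\xhdr{Contamination}
Now let the stream contain strings outside $K$. For a language $L$, put
\[
\nu_t(L)=|\{s\le t: x_s\notin L\}|,
\qquad
h_t(L)=|\{s\le t: o_s\notin L\}|.
\]
Thus $\nu_t(K)$ counts noisy examples and $h_t(K)$ counts hallucinations. For $0<c\le1$, a stream is \emph{$c$-noisy} for $K$ if $\nu_t(K)\le ct$ for all large $t$. We call it \emph{$0$-noisy} if its noise rate vanishes, that is, if $\nu_t(K)/t\to0$. Such a stream may also omit strings of $K$. It is \emph{complete} for $K$ if $K\subseteq C$.

Finite noise and omissions were studied in \cite{rr,bpz,lz}. Infinite contamination was taken up by Mehrotra, Velegkas, Yu, and Zhou \cite{mvyz}, whose work is the closest to ours. They proved that every countable collection can be generated in the limit from $0$-noisy streams. For $c>0$ they characterized the collections that can be generated, by the following condition.

\begin{defn}
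The collection $\coll$ has the \emph{$c$-intersection property} if, whenever a single stream is $c$-noisy for all members of a finite family $\mF\subseteq\coll$, the set $\bigcap\mF$ is infinite.
\end{defn}

Every collection has the $0$-intersection property. Breadth is more fragile: it is shown in \cite{mvyz} that any infinite amount of noise, however sparse, rules out positive density for some collections. That paper uses the densities of finite intersections to characterize \emph{set-based} density, which applies to algorithms that output an infinite set in each step. For element-based density under infinite noise it gives a transformation from set-based algorithms and an impossibility theorem. These results leave the following question unresolved.

\begin{bq}\label{q:one}
Given a countable collection, what is the best element-based density that can be guaranteed under infinite contamination?
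\end{bq}

The impossibility result concerns an algorithm that reads infinitely many errors and is allowed to make only finitely many. Recent work has allowed infinitely many hallucinations in order to meet deadlines \cite{ganju} or to handle uncountable collections \cite{pwz}, and has counted mistakes without regard to density \cite{kpr}. When the data are noisy, it is natural to compare the errors of the algorithm with the errors in its input.

\begin{bq}\label{q:two}
How much breadth can be recovered by an algorithm whose hallucinations are bounded by a fixed multiple of the number of noisy examples?
\end{bq}

\subsection{The Present Work: Exact Density Bounds Under Contamination}

We answer both questions for every countable collection and every target in it. The answers depend on one parameter of the target.

\begin{defn}
A \emph{core} of $K\in\coll$ is an infinite set of the form $\bigcap\mF$, where $\mF\subseteq\coll$ is finite and $K\in\mF$. Taking infima over all cores $I$ of $K$, define
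\[
\rho(K)=\inf_I\dlow(I,K),\qquad \bar\rho(K)=\inf_I\dup(I,K).
\]
\end{defn}

Randomized algorithms face a stream that is fixed in advance, and their guarantees must hold with probability one. As in the earlier work on density, algorithms have full knowledge of $\coll$ and no computational restrictions. Our first result resolves Main Question~\ref{q:one}.

\begin{thm}\label{thm:zero}
Let $c\in[0,1]$, and suppose that $\coll$ can be generated in the limit from $c$-noisy streams. Among algorithms that do so, the best lower density that can be guaranteed for a target $K$ is $\rho(K)/2$ in the deterministic case and $(1-1/e)\rho(K)$ in the randomized case. The best deterministic guarantee on the upper density is $\bar\rho(K)/2$. These values are the same with or without omissions, and in each case one algorithm attains them for all $K$.
\end{thm}

A deterministic guarantee of half the set-based lower density is already provided by the transformation in \cite{mvyz}. Theorem~\ref{thm:zero} shows that this factor cannot be improved on any collection, and it determines what randomization adds.

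\xhdr{Mathematical Formulation of the Trade-off}
For $\lambda\ge0$, an algorithm is \emph{$\lambda$-valid} for $L$ on a given stream if
\[
h_t(L)\le\lambda\,\nu_t(L)+O(1)\qquad\text{as }t\to\infty.
\]
The constant may depend on $L$, on the stream, and on the algorithm's coins. The algorithm is \emph{$(c,\lambda)$-valid} if it is $\lambda$-valid for every $K\in\coll$ on every stream that is $c$-noisy for $K$. The case $\lambda=0$ is generation in the limit. To treat both kinds of algorithms together, set $\gamma(0)=0$ and, for $0<r\le1$,
\[
\gamma(r)=
\begin{cases}
r/(1+r)&\text{for deterministic algorithms},\\[2pt]
r\,(1-e^{-1/r})&\text{for randomized algorithms}.
\end{cases}
\]
Both functions are increasing, and $\gamma(1)$ is the clean-data optimum, $1/2$ or $1-1/e$.

One hallucination per noisy example restores this optimum, and no assumption on the stream is needed.

\begin{thm}\label{thm:mirror}
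For every countable collection $\coll$ there is an algorithm such that, on every stream and for every $L\in\coll$,
\begin{enumerate}
\item for all large $t$, we have $o_t\in L$ if and only if $x_t\in L$; and
\item $\dlow(O,L)\ge\gamma(1)\,\dlow(C,L)$.
\end{enumerate}
\end{thm}

For example, under a vanishing noise rate and without omissions, every countable collection admits density $1/2$ with a vanishing hallucination rate. When the noise is finite, Theorem~\ref{thm:mirror} gives generation in the limit, so it contains the guarantees from \cite{kw-partial,cai} quoted above.

Our main theorem gives the whole trade-off, and resolves Main Question~\ref{q:two}.

\begin{thm}\label{thm:main}
Let $\coll$ be a countable collection, $c\in[0,1]$, and $\lambda\ge0$. Consider the best lower density that a $(c,\lambda)$-valid algorithm can guarantee on complete $c$-noisy streams for $K\in\coll$.
\begin{enumerate}
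\item If $\lambda\ge1$, the best density is $\gamma(1)$.
\item If $\lambda<1$ and $\coll$ has the $c$-intersection property, the best density is
\[
\gamma(1)\,\rho(K)+\gamma(\lambda)\,\bigl(1-\rho(K)\bigr).
\]
\item If $\lambda<1$ and $\coll$ lacks the $c$-intersection property, there is no $(c,\lambda)$-valid algorithm, deterministic or randomized.
\end{enumerate}
In the first two cases, one algorithm attains the stated density for all $K$. The upper bounds hold even for streams with $\nu_t(K)\le b(t)$ for all $t$, where $b\ge0$ is any prescribed nondecreasing unbounded function.
\end{thm}

The noise level $c$ thus decides whether a ratio $\lambda<1$ is possible, but it has no further effect on breadth. Noise that grows arbitrarily slowly costs as much density as noise at a constant rate.

\subsection{Pods, Finite Intersections, and Prices}

Our algorithms use two techniques of Kleinberg and Wei \cite{kw-partial}. The first is to take finite intersections of languages as hypotheses, as is also done in \cite{mvyz}. The second is to reserve batches of strings, which they call \emph{pods}, whose sizes grow so that a bounded loss per batch disappears in the limit. From Cai et al.\ \cite{cai} we take the idea of playing a separate finite game in each batch, and the link between the randomized game and online matching \cite{kvv}.

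In those algorithms, batches are formed from the current hypothesis, and a string that the hypothesis misses is charged to the resulting change of hypothesis. With infinite noise this charge is unavailable, since a missed string refutes nothing. We instead partition all strings into pods before the game starts, in such a way that each language splits only finitely many pods. A reply in the same pod as the current example is then wrong exactly when the example is wrong, with finitely many exceptions. This lets the algorithm ration its hallucinations without knowing which examples are noisy. Replies based on the current example also appear in the memoryless generators of \cite{kmsv} and in a construction of \cite{pwz}.

The difficulty in the upper bounds is that a core is an intersection of several languages, each with its own hallucination allowance. An example may add to several allowances, which the algorithm can spend on strings that draw on only one. We weight each string by the number of these languages that omit it. Against a deterministic algorithm, the adversary takes strings in order of increasing weight. Against a randomized algorithm it cannot see which strings remain. It then interleaves random orderings of the weight classes according to a decreasing \emph{price}, chosen so that the algorithm gains nothing by saving its allowance or moving it between classes.

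\section{Pods that respect every language}\label{sec:pods}

\subsection{The partition}

The \emph{$k$-type} of a string $y$ is the set $\{j\le k:y\in L_j\}$. A \emph{$k$-intersection} is an intersection of some of $L_1,\dots,L_k$, with the empty intersection equal to $\N$. Choose integers $0=R_0<R_1<R_2<\cdots$ such that the following hold for every $k\ge1$, every $j\le k$, and every $k$-intersection $I$.
\begin{enumerate}
\item[(R1)] $L_j(R_k)\ge4^k(R_{k-1}+1)$.
\item[(R2)] $(I\cap L_j)(N)\ge(\dlow(I,L_j)-1/k)\,L_j(N)$ for every $N\ge R_k$.
\item[(R3)] $(I\cap L_j)(N)\ge(\dup(I,L_j)-1/k)\,L_j(N)$ for some $N\in(R_k,R_{k+1}]$.
\end{enumerate}
The integers can be chosen in turn. Given $R_{k-1}$, there are finitely many requirements on $R_k$, and each holds for all large values.

The strings in $(R_{k-1},R_k]$ have \emph{level} $k$. Divide them according to their $k$-type. Cut each class, in increasing order, into consecutive runs of $k$ strings, with possibly one shorter run at the end. These runs are the \emph{pods}. A pod of level $k$ is \emph{full} if it has $k$ strings. Every pod of level at least $k$ is either contained in or disjoint from each $k$-intersection.

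Fix $K=L_z$. For $N>R_z$, let $k=k(N)$ satisfy $R_k<N\le R_{k+1}$. Let $\mP(N)$ be the set of full pods of level $k$ or $k+1$ that are contained in $K\cap[N]$.

\begin{lem}\label{lem:cover}
We have $K(N)\ge4^{k}$, and the pods in $\mP(N)$ cover all but $o(K(N))$ strings of $K\cap[N]$.
\end{lem}

\begin{proof}
Since $k\ge z$, a pod of level $k$ or $k+1$ that meets $K$ lies in $K$. An uncovered string therefore has level below $k$, or lies in a pod of level $k$ or $k+1$ that is not full, or lies in a pod of level $k+1$ that meets both $[N]$ and its complement. There are at most $2^k+2^{k+1}$ pods of the second kind and at most $2^{k+1}$ of the third. So at most $R_{k-1}+5(k+1)2^k$ strings are uncovered. By (R1), $K(N)\ge4^k(R_{k-1}+1)$.
\end{proof}

\subsection{The game inside a pod}

A pod is \emph{hit} when one of its strings is shown. In the \emph{pod game with rate $r\in[0,1]$}, the algorithm responds to some hits by \emph{picking} a string of the pod. A string is \emph{free} if it has been neither shown nor picked. The $a$-th hit is an \emph{opportunity} if $a\ge2$ and $\lfloor ra\rfloor>\lfloor r(a-1)\rfloor$. After each opportunity the algorithm picks a free string, if there is one. The deterministic version picks the least free string. The randomized version picks a uniformly random free string, with independent coins for different pods.

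The first $a$ hits include between $ra-2$ and $ra$ opportunities. The first hit is never an opportunity, and we will later use that step for another purpose.

\begin{lem}\label{lem:game}
For each $r\in[0,1]$ there is a function $\eta_r(m)\to0$ with the following property. Suppose that a pod of $m$ strings is shown in a fixed order, and let $q(a)$ be the number of picks made in response to the first $a$ hits. Then for $0\le a\le m$,
\[
q(a)\le ra\qquad\text{and}\qquad \E\,q(a)\ge\gamma(r)\,a-\eta_r(m)\,m.
\]
\end{lem}

\begin{proof}
The first inequality and the case $r=0$ are immediate. Let $r>0$.

\emph{Deterministic picks.} Let $s$ be the number of the first $a$ hits that show a free string. Every other hit shows a picked string, so $a\le s+q(a)$. If $s\ge1$, the string shown at the last of these $s$ hits was free at all earlier hits, so every earlier opportunity produced a pick. Hence $q(a)\ge r(s-1)-2\ge rs-3$, which also holds for $s=0$. It follows that $ra\le(1+r)q(a)+3$, and we may take $\eta_r(m)=3/m$.

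\emph{Randomized picks.} Fix $0<\beta<1-e^{-1/r}$ and put $n=\lfloor\beta m\rfloor$. Let $u_a$ be the number of free strings just after the $a$-th hit, and let $\pi_a\in\{0,1\}$ indicate whether a pick follows. Set $u_0=m$ and $\pi_0=0$.

Conditional on $u_0,\dots,u_a$, the free strings form a uniformly random subset, of the given size, of the $m-a$ strings not yet shown. This follows by induction. Uniformity is preserved by deleting a uniformly random member, and by conditioning on whether a specified string belongs to the subset. Therefore $u_{a+1}=u_a-\pi_a-\xi$, where $\xi\in\{0,1\}$ has conditional mean $\mu=(u_a-\pi_a)/(m-a)$. Define
\[
Z_a=\frac{u_a}{m-a}+\sum_{i<a}\frac{\pi_i}{m-i}\qquad(0\le a\le n).
\]
Then $Z_{a+1}-Z_a=(\mu-\xi)/(m-a-1)$. So $(Z_a)$ is a martingale with $Z_0=1$, and the variance of $Z_n$ is at most $n/(m-n)^2=O_\beta(1/m)$. If $u_n=0$, then
\[
Z_n\le\sum_{1\le i<n}\frac{\lfloor ri\rfloor-\lfloor r(i-1)\rfloor}{m-i}
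=r\ln\frac1{1-\beta}+O_\beta(1/m),
\]
by summation by parts. Since $r\ln(1/(1-\beta))<1$, Chebyshev's inequality gives $\Pr[u_n=0]\to0$, uniformly in the order.

If $u_n>0$, every opportunity among the first $n$ hits produces a pick, so $q(a)\ge r\min(a,n)-2\ge r\beta a-3$. Thus $\E\,q(a)\ge r\beta a-o(m)$, uniformly in $a$ and in the order. Letting $\beta$ increase to $1-e^{-1/r}$ completes the proof.
\end{proof}

The next lemma adds up these guarantees over a prefix of $K$.

\begin{lem}\label{lem:sum}
Fix $\lambda\in[0,1]$. For each $N$ and each $B\in\mP(N)$, specify a rate $r_B\in\{\lambda,1\}$, an order of $B$, and an integer $0\le a_B\le|B|$, none depending on the coins. Let $Y_B$ be the number of picks made in response to the first $a_B$ hits of the resulting game. Then
\[
\sum_{B\in\mP(N)}Y_B\ \ge\sum_{B\in\mP(N)}\gamma(r_B)\,a_B-o(K(N)).
\]
For deterministic picks this holds as $N\to\infty$. For randomized picks it holds almost surely as $N\to\infty$ through $K$.
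\end{lem}

\begin{proof}
The pods in $\mP(N)$ have size at least $k(N)\to\infty$ and total size at most $K(N)$. Lemma~\ref{lem:game} therefore gives the inequality in expectation, which settles the deterministic case. In the randomized case we have at most $K(N)/k$ independent variables with values in $[0,k+1]$. By Hoeffding's inequality, their sum falls more than $\varepsilon K(N)$ below its mean with probability at most $\exp(-\varepsilon^2K(N)/(2k))$. Since $k\le\log_4K(N)$, these probabilities are summable over $N\in K$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

Restricting $N$ to $K$ does not change a lower density in $K$, so this form suffices below.

\section{Achieving Optimal Density from Contaminated Data}\label{sec:alg}

\subsection{Warm-up: One Hallucination per Noisy Example}

When every pod is played at rate $1$, the algorithm needs no hypothesis about the target.

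\medskip
\noindent\textbf{Algorithm 1.}
At step $t$, advance the game with rate $1$ in the pod containing $x_t$. If this produces a pick that has not been output before, output it. Otherwise, let $j\in\{0,\dots,t\}$ be largest such that infinitely many strings have the same $j$-type as $x_t$, and output the least unused string of that $j$-type.

\medskip
A string has not been shown at the time it is picked. So the outputs are unused, and every picked string belongs to $O$.

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Let $L=L_z$. Only finitely many strings have level below $z$, and only finitely many have a $z$-type that is shared by finitely many strings. The examples are distinct, so for large $t$ the string $x_t$ is of neither kind. If also $t\ge z$, both branches of the algorithm output a string with the same $z$-type as $x_t$. This proves the first assertion.

For the second, apply Lemma~\ref{lem:sum} to $K=L$ with $r_B=1$ and $a_B=|C\cap B|$. Order each pod so that the strings of $C\cap B$ come first, in the order of the stream. Then $|O\cap B|\ge Y_B$, and Lemma~\ref{lem:cover} gives
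\[
(O\cap L)(N)\ge\gamma(1)\,(C\cap L)(N)-o(L(N)).\qedhere
\]
\end{proof}

\subsection{Finding cores of the target}

To hallucinate less often, the algorithm needs a supply of safe strings. The following lemma is a form of the generation results in \cite{mvyz}, and we include its short proof.

\begin{lem}\label{lem:cores}
Suppose that $\coll$ has the $c$-intersection property. There is a deterministic rule that selects an infinite $t$-intersection $I_t$ from $x_1,\dots,x_t$, such that if the stream is $c$-noisy for $K\in\coll$, then $I_t$ is a core of $K$ for all large $t$.
\end{lem}

\begin{proof}
Put $c_j=c$ if $c>0$, and $c_j=2^{-j-1}$ if $c=0$. A pair $(j,m)\in\N^2$ is \emph{alive} at step $t$ if $\nu_s(L_j)\le c_js$ whenever $m\le s\le t$. A pair that dies stays dead. List all pairs so that the $i$-th has $j\le i$. At step $t$, write down in order the languages $L_j$ of the living pairs among the first $t$. Let $I_t$ be the intersection of the longest initial segment of this list whose intersection is infinite.

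The languages of finitely many pairs that live forever have infinite intersection. For $c>0$ this is the $c$-intersection property. For $c=0$, we have $\sum_jc_j=1/2$, so at least half of the first $t$ examples lie in all of these languages when $t$ is large.

If the stream is $c$-noisy for $K=L_z$, some pair $(z,m)$ lives forever. Eventually the only living pairs before it are those that live forever. Once this has happened and $(z,m)$ is among the first $t$ pairs, the chosen initial segment includes $K$.
\end{proof}

The sets $I_t$ need not converge or be nested, and we will not need them to.

\subsection{Optimal bound}

Fix $\lambda\in[0,1]$, and assume the $c$-intersection property. We play at rate $1$ in pods that have been reserved as safe, and at rate $\lambda$ elsewhere.

\medskip
\noindent\textbf{Algorithm 2.} At step $t$, do the following.
\begin{enumerate}
\item Find $I_t$, and \emph{reserve} every pod of level $t$ or $t+1$ that is contained in $I_t$. Let $P_t$ be the union of all pods reserved so far.
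\item Let $B$ be the pod containing $x_t$. If this is its first hit, give it rate $1$ if it is reserved and rate $\lambda$ otherwise. Advance the game in $B$.
\item If this produces a pick that has not been output before, output it. Otherwise make the \emph{default output}, the least unused string of $P_t\cup I_t$.
\end{enumerate}

The default output exists because $I_t$ is infinite. As before, every picked string belongs to $O$. The reservations and rates depend only on the stream.

\begin{thm}\label{thm:achieve}
Algorithm 2 is $(c,\lambda)$-valid. On every $c$-noisy stream for $K\in\coll$, with $\alpha=\dlow(C,K)$, it satisfies
\[
\dlow(O,K)\ge\gamma(1)\,\rho(K)+\gamma(\lambda)\max\{0,\alpha-\rho(K)\}.
\]
The deterministic version also satisfies $\dup(O,K)\ge\bar\rho(K)/2$.
\end{thm}

\begin{proof}
Let $K=L_z$ and $P=\bigcup_tP_t$.

\emph{Validity.} Each step reserves finitely many strings, and $I_t\subseteq K$ for large $t$. Hence $P\setminus K$ is finite. Since outputs are distinct, only finitely many default outputs lie outside $K$. The pods of level below $z$ and the reserved pods together contain finitely many strings outside $K$. Any other pick outside $K$ lies in a pod of rate $\lambda$ that is disjoint from $K$. In such a pod every hit is noisy, and the number of picks never exceeds $\lambda$ times the number of hits. Thus $h_t(K)\le\lambda\nu_t(K)+O(1)$.

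\emph{Every reserved string is eventually used.} The stream hits infinitely many pods, and the first hit in each leads to a default output. If some $y\in P$ stayed unused, all default outputs after its reservation would be smaller than $y$. This is impossible, because they are distinct. So $P\subseteq C\cup O$.

\emph{Density.} Let $N$ be large and $k=k(N)$, so that $I_k$ is a core of $K$. Each pod in $\mP(N)$ is contained in $I_k$ or disjoint from it. Call a pod in $\mP(N)$ \emph{secure} if it is contained in $I_k$ and is not hit before step $k$. The pods of $\mP(N)$ that are hit before step $k$ contain at most $k(k+1)=o(K(N))$ strings.

A secure pod $B$ is reserved by step $k$, so any play in it has rate $1$. Extend its game, for the analysis only, by showing the strings of $B\setminus C$ in increasing order after all those of $B\cap C$. Let $Y_B$ be the total number of picks. In the extended game, exactly $|B|-Y_B$ strings are free when shown. A string of $B\setminus O$ lies in $C$, because $B\subseteq P$, and it was not picked before it was shown. It is therefore one of these $|B|-Y_B$ strings. Hence $|O\cap B|\ge Y_B$.

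For every other pod $B\in\mP(N)$, let $Y_B$ be the number of picks in its actual game, which has $|C\cap B|$ hits and rate $\lambda$ or $1$. Again $|O\cap B|\ge Y_B$. Lemmas~\ref{lem:cover} and~\ref{lem:sum}, together with $\gamma(1)\ge\gamma(\lambda)$, give
\begin{align}
(O\cap K)(N)
&\ge\gamma(1)\,I_k(N)+\gamma(\lambda)\,\bigl((C\cap K)\setminus I_k\bigr)(N)-o(K(N))\label{eq:prefix}\\
&=\bigl(\gamma(1)-\gamma(\lambda)\bigr)I_k(N)+\gamma(\lambda)\,\bigl(I_k\cup(C\cap K)\bigr)(N)-o(K(N)).\nonumber
\end{align}
By (R2), $I_k(N)\ge(\rho(K)-1/k)K(N)$. Therefore
\[
\dlow(O,K)\ge\bigl(\gamma(1)-\gamma(\lambda)\bigr)\rho(K)+\gamma(\lambda)\max\{\rho(K),\alpha\},
\]
which is the stated bound. Finally, by (R3), for each large $k$ there is an $N\in(R_k,R_{k+1}]$ with $I_k(N)\ge(\bar\rho(K)-1/k)K(N)$. Applying \eqref{eq:prefix} at these values of $N$ gives the bound on upper density.
\end{proof}

\section{Matching Upper Bounds for Every Collection}\label{sec:upper}

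Fix $K\in\coll$ and a core $I=\bigcap\mF$, where $\mF$ is finite and contains $K$. Put $\delta=\dlow(I,K)$. Fix a nondecreasing unbounded function $b\ge0$. By decreasing it, we may assume $b(t)\le\sqrt t$.

Call a stream \emph{sparse} if it lists all of $\N$ and, for every $t$, at most $b(t)$ of its first $t$ strings lie outside $I$. A sparse stream is complete and $c$-noisy for every member of $\mF$, whatever $c$ is. A $(c,\lambda)$-valid algorithm must therefore be $\lambda$-valid for all of them at once.

\begin{thm}\label{thm:upper}
Let $\lambda\in[0,1]$, and suppose that an algorithm is $\lambda$-valid for every $L\in\mF$ on every sparse stream. Then on some sparse stream,
\[
\E\,\dlow(O,K)\le\gamma(1)\,\delta+\gamma(\lambda)(1-\delta).
\]
When $\mF=\{K\}$, the resulting bound $\gamma(1)$ holds with no assumption of validity.
\end{thm}

Define the \emph{weight} of a string by $\omega(y)=|\{L\in\mF:y\notin L\}|$. The strings of weight zero are those of $I$. Summing the validity conditions over $\mF$ shows that on a sparse stream,
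\begin{equation}\label{eq:D}
D:=\sup_{t\ge0}\ \sum_{s\le t}\bigl(\omega(o_s)-\lambda\,\omega(x_s)\bigr)<\infty
\end{equation}
almost surely. We will also use the following consequence of summation by parts. If all partial sums of $a_1,\dots,a_m$ are at most $M\ge0$, then
\begin{equation}\label{eq:abel}
\sum_{i\le m}a_ip_i\le M\qquad\text{whenever }1\ge p_1\ge\dots\ge p_m\ge0.
\end{equation}

\xhdr{Phases}
Both adversaries work in phases $g=1,2,\dots$. Suppose that $T$ steps precede phase $g$. Choose $N$ such that
\[
I(N)>2T,\qquad K(N)\ge g(T+1),\qquad I(N)\le(\delta+1/g)K(N),
\]
and put $J=(K\setminus I)\cap[N]$. The phase has four parts.
\begin{enumerate}
\item Show strings of $I\cap[N]$, as specified below.
\item Show the least strings of $I\setminus[N]$ not yet shown, until $b$ exceeds the number of examples outside $I$ so far by at least $N+1$.
\item Show strings of $J$, as specified below.
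\item Show the least positive integer not yet shown.
\end{enumerate}
Parts 3 and 4 show at most $N+1$ strings, so the resulting stream is sparse. All asymptotic notation in the next two subsections refers to $g\to\infty$, and in particular $T=o(K(N))$. We will prove
\begin{equation}\label{eq:goal}
\E\,(O\cap I)(N)\le\gamma(1)I(N)+o(K(N)),
\qquad
\E\,|O\cap J|\le\gamma(\lambda)|J|+o(K(N)).
\end{equation}
Only the second inequality uses validity, and it is trivial when $\mF=\{K\}$. Since $\gamma(1)\ge\gamma(\lambda)$, these inequalities and Fatou's lemma give the bound of Theorem~\ref{thm:upper}. If the stream is itself random and independent of the algorithm's coins, then some fixed stream satisfies the same bound.

\subsection{Deterministic algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, deterministic case]
The adversary can simulate the algorithm, so it may define the stream adaptively.

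In Part 1, it shows an unused string of $I\cap[N]$ as long as one exists. If this takes $m_0$ steps, then $(O\cap I)(N)\le T+m_0$ and $(O\cap I)(N)+m_0\le I(N)$. Hence $(O\cap I)(N)\le(I(N)+T)/2$.

In Part 3, it shows an unused string of $J$ of least weight, as long as one exists. Suppose this takes $m$ steps, with weights $1\le\omega_1\le\dots\le\omega_m$. Let $e_i\in\{0,1\}$ indicate whether the output in the $i$-th of these steps lies in $J$. Such an output has weight at least $\omega_i$. Let $e_0$ be the number of outputs in $J$ before Part 3.

The examples before Part 3 have total weight at most $|\mF|T$. With $M=D+|\mF|T$, inequality \eqref{eq:D} gives
\[
e_0\le M\qquad\text{and}\qquad\sum_{i=1}^{j}(e_i-\lambda)\,\omega_i\le M\quad(1\le j\le m).
\]
Applying \eqref{eq:abel} with $p_i=1/\omega_i$ yields $\sum_{i=1}^me_i\le\lambda m+M$. No string of $J$ is unused after Part 3, so $|O\cap J|\le\lambda m+2M$. Also $m+|O\cap J|\le|J|$. Together these give
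\[
|O\cap J|\le\frac{\lambda}{1+\lambda}|J|+2M.
\]
The number $D$ is fixed once the stream is fixed, so $M=o(K(N))$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Randomized algorithms}

A uniformly random order gives the bound $1-1/e$ in the clean setting \cite{kvv,cai}. Here we need to know how much each single output is worth against such an order.

Consider a set of $n$ strings shown in uniformly random order, possibly interleaved with other strings on a fixed schedule. Given a parameter $r\in(0,1]$, put $\theta=e^{-1/r}$ and $\ell=\lfloor(1-\theta)n\rfloor$. Call the strings in the first $\ell$ positions \emph{early}. Once $i<n$ of the strings have been shown, any particular remaining string is early with conditional probability
\[
v(i)=\frac{\max\{0,\ell-i\}}{n-i}.
\]
This is nonincreasing in $i$, and it is at most $\max\{0,1-\theta/(1-i/n)\}$. Comparing the sum with an integral gives
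\begin{equation}\label{eq:value}
(n-\ell)+r\sum_{i=0}^{n-1}v(i)
\le\theta n+2+rn\int_0^{1-\theta}\Bigl(1-\frac{\theta}{1-f}\Bigr)df
=\gamma(r)\,n+2.
\end{equation}
We concede the $n-\ell$ late strings to the algorithm, and bound the number of early strings it outputs.

\begin{proof}[Proof of Theorem~\ref{thm:upper}, randomized case]
For $0\le j<|\mF|$, let $A_j$ be the set of strings of weight $j$ in $K\cap[N]$ that were not shown before the phase, and let $n_j=|A_j|$. The adversary gives each $A_j$ an independent uniformly random order. It shows all of $A_0$ in Part 1. It shows all of the other classes in Part 3, interleaved on a fixed schedule. The \emph{set} of strings shown in each phase is then deterministic, and so are $T$, $N$, and the classes $A_j$. At most $T$ outputs precede the phase, and no string of $K\cap[N]$ can be output after Part 3.

Use parameter $r=1$ for $A_0$. Its strings are shown in consecutive steps, with one output after each. The expected number of early strings of $A_0$ output during the phase is therefore at most $\sum_iv(i)$. By \eqref{eq:value}, $\E\,(O\cap I)(N)\le T+\gamma(1)n_0+2$. This is the first inequality in \eqref{eq:goal}.

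For the second, put $d=\sqrt{K(N)}$. By Fubini's theorem, $D$ is almost surely finite when both the stream and the coins are random. Hence $\Pr[D>d]\to0$. If $\lambda=0$, then $|O\cap J|\le D$, so $\E|O\cap J|\le d+K(N)\Pr[D>d]=o(K(N))$, as required.

Now let $\lambda>0$. Use parameter $r=\lambda$ for each $A_j$ with $j\ge1$, and write $\ell_j$ and $v_j$ for the associated quantities.

\emph{The schedule.} Give the $i$-th position of $A_j$ the \emph{price} $v_j(i-1)/j$. In Part 3, show the positions in order of nonincreasing price, breaking ties by a fixed rule that preserves the order within each class. Let $p_s$ be the price of the position shown at step $s$, and put $p_s=1$ during Parts 1 and 2. The sequence $p_s$ is nonincreasing and lies in $[0,1]$. Summing over Parts 1--3,
\begin{equation}\label{eq:paid}
\sum_s\omega(x_s)\,p_s=\sum_{j\ge1}\sum_{i=0}^{n_j-1}v_j(i).
\end{equation}

\emph{The worth of an output.} Condition on the coins and on $x_1,\dots,x_s$. Suppose that $o_s\in A_j$ with $j\ge1$, and that $i$ strings of $A_j$ have been shown. The next position of $A_j$ is still to come, so its price $v_j(i)/j$ is at most $p_s$. Thus $o_s$ is early with conditional probability
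\begin{equation}\label{eq:worth}
v_j(i)\le j\,p_s=\omega(o_s)\,p_s.
\end{equation}

\emph{The total worth.} Call step $s$ \emph{good} if the sum in \eqref{eq:D} is at most $d$ for every $t\le s$. The good steps form an initial segment, and whether $s$ is good is determined by the coins and $x_1,\dots,x_s$. Over the good steps of the phase, the partial sums of $\omega(o_s)-\lambda\omega(x_s)$ are at most $d+|\mF|T$. By \eqref{eq:abel} and \eqref{eq:paid}, summing over the good steps of Parts 1--3,
\[
\sum_{s\text{ good}}\omega(o_s)\,p_s\le\lambda\sum_{j\ge1}\sum_{i=0}^{n_j-1}v_j(i)+d+|\mF|T.
\]
By \eqref{eq:worth}, the right side bounds the expected number of early strings of $\bigcup_{j\ge1}A_j$ output at good steps of the phase. Steps that are not good occur only when $D>d$, so they contribute at most $K(N)\Pr[D>d]$ in expectation. Adding the late strings and the outputs before the phase, and then using \eqref{eq:value}, we obtain
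\[
\E|O\cap J|\le\sum_{j\ge1}\Bigl(n_j-\ell_j+\lambda\sum_{i=0}^{n_j-1}v_j(i)\Bigr)+o(K(N))
\le\gamma(\lambda)|J|+o(K(N)).\qedhere
\]
\end{proof}

\subsection{Upper density and omissions}

To bound the upper density, the adversary must control all prefixes at once. For $\lambda=0$ it is enough to apply the greedy adversary of \cite{kw-density} inside the core.

\begin{lem}\label{lem:updensity}
Suppose that a deterministic algorithm is $0$-valid for every $L\in\mF$ on every sparse stream. Then $\dup(O,K)\le\dup(I,K)/2$ on some sparse stream.
\end{lem}

\begin{proof}
Choose an infinite set of \emph{special} steps, with at most $b(t)\le\sqrt t$ of them among the first $t$. At a special step, show the least integer not yet shown. At any other step, show the least unused string of $I$. The stream is sparse, so $O\setminus I$ is finite.

Let $e=(O\cap I)(N)>0$, and let $t\ge e$ be the last step whose output lies in $I\cap[N]$. Each non-special step up to $t$ shows a string of $I\cap[N]$ that is never output. There are at least $t-\sqrt t\ge e-\sqrt e$ such steps. Hence $2e-\sqrt e\le I(N)$, so $e\le(I(N)+\sqrt{I(N)})/2$.
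\end{proof}

If the adversary may omit as much of $K$ as it likes, a hallucination allowance no longer helps.

\begin{cor}\label{cor:omit}
Suppose that $\coll$ has the $c$-intersection property, and let $\lambda\ge0$. The best lower density that a $(c,\lambda)$-valid algorithm can guarantee on all $c$-noisy streams for $K$, complete or not, is $\gamma(1)\rho(K)$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:achieve} with $\lambda=0$ attains this value. For the converse, take any core $I=\bigcap\mF$ and use phases consisting of Part 1 alone. The stream is infinite because $I(N)>2T$ in each phase. It has no noise for any member of $\mF$, so $O\setminus I$ is almost surely finite. The first inequality in \eqref{eq:goal} holds with the same proof, and gives $\E\,\dlow(O,K)\le\gamma(1)\dlow(I,K)$ on some stream. Now take the infimum over $I$.
\end{proof}

\section{When Errors Can Be Reduced: A Dichotomy}\label{sec:dichotomy}

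It remains to decide when a ratio $\lambda<1$ is possible. The outputs of an algorithm form a stream themselves, so an algorithm that reduces the noise can be applied repeatedly.

\begin{thm}\label{thm:dichotomy}
For a countable collection $\coll$ and $c\in[0,1]$, the following are equivalent.
\begin{enumerate}
\item For some $\lambda<1$ there is a $(c,\lambda)$-valid algorithm, possibly randomized.
\item The collection has the $c$-intersection property.
\item Some deterministic algorithm generates in the limit from $c$-noisy streams.
\end{enumerate}
\end{thm}

The equivalence of the last two conditions is due to \cite{mvyz}.

\begin{proof}
The second condition implies the third by Theorem~\ref{thm:achieve}, and the third clearly implies the first. Assume the first. We may take $c>0$, since the second condition always holds for $c=0$.

Let $x^{(0)}$ be a stream that is $c$-noisy for every member of a finite family $\mF\subseteq\coll$. Let $x^{(i+1)}$ be the sequence of outputs of the algorithm on $x^{(i)}$, run with fresh coins. Write $\nu^{(i)}_t$ for the noise count of $x^{(i)}$. By induction, almost surely $x^{(i)}$ is $c$-noisy for every $L\in\mF$ and
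\[
\nu^{(i)}_t(L)\le\lambda^ict+O(1).
\]
Indeed, validity on $x^{(i)}$ gives this bound for $i+1$, and the bound implies that $x^{(i+1)}$ is $c$-noisy because $\lambda^{i+1}c<c$.

Choose $i$ with $\lambda^ic\,|\mF|<1$. A positive fraction of the strings of $x^{(i)}$ then lie in every member of $\mF$. These strings are distinct, so $\bigcap\mF$ is infinite.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first case, Theorem~\ref{thm:mirror} gives an algorithm that is $1$-valid on every stream and has lower density at least $\gamma(1)$ on complete streams. Theorem~\ref{thm:upper} with $\mF=\{K\}$ gives the matching bound. In the second case, apply Theorem~\ref{thm:achieve} with $\alpha=1$, and apply Theorem~\ref{thm:upper} to cores whose lower densities approach $\rho(K)$. Both upper bounds use sparse streams, which satisfy $\nu_t(K)\le b(t)$. The third case is contained in Theorem~\ref{thm:dichotomy}.
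\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
By Theorem~\ref{thm:dichotomy}, the collection has the $c$-intersection property. Theorem~\ref{thm:achieve} with $\lambda=0$ attains the stated values on all $c$-noisy streams. Theorem~\ref{thm:upper} and Lemma~\ref{lem:updensity}, applied to all cores of $K$, show that they cannot be improved even on complete streams.
\end{proof}

\subsection{Illustrative examples}

\begin{example}
Let $\coll=\{\N,2\N\}$. This collection has the $c$-intersection property for every $c$, and $\rho(\N)=1/2$. For the target $\N$ and $\lambda\le1$, the deterministic optimum on complete streams is $\frac14+\frac{\lambda}{2(1+\lambda)}$. The first term is half of the even numbers. The second is the share of the odd numbers that the algorithm can afford, given that all of them might be noise.
\end{example}

\begin{example}
Let $\coll$ consist of $\N$ and, for each prime $p$, the integers not divisible by $p^2$. Every finite intersection contains the squarefree integers, so generation is possible at every noise level. Here $\rho(\N)=\prod_p(1-p^{-2})=6/\pi^2$, and no core attains the infimum. With finitely many hallucinations, the deterministic optimum for the target $\N$ is $3/\pi^2$. In particular, the optimum cannot be read off from intersections of a bounded number of languages.
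\end{example}

\begin{example}
Let $\coll$ be the infinite regular languages over a finite alphabet, with any ordering of the strings. By the pumping lemma, each $K\in\coll$ contains $m$ disjoint members of $\coll$ for every $m$. One of them has lower density at most $1/m$ in $K$, so $\rho(K)=0$. Under vanishing noise, the optimum on complete streams is therefore exactly $\gamma(\lambda)$ for every target and every $\lambda\le1$.

For $c>0$, take $m>1/c$. Consider the $m$ languages obtained by excluding one residue of the string length modulo $m$. Their intersection is empty, while a stream of strings of lengths $1,2,3,\dots$ is $c$-noisy for all of them. So at any positive noise rate no ratio $\lambda<1$ is possible, and $\lambda=1$ already gives the full density $\gamma(1)$.
\end{example}

\section{Conclusion}

We have determined the best lower density that a generation algorithm can guarantee when infinitely many of its examples are wrong. The answer divides the target into two parts. On a fraction $\rho(K)$, which is governed by finite intersections, the algorithm does as well as it could with clean data. On the remainder it can make progress only by risking hallucinations, and its share there is $\gamma(\lambda)$ when it is allowed $\lambda$ of them per noisy example. An algorithm that errs exactly as often as its data loses no breadth at all. Reducing the errors by any constant factor is possible only for collections on which they can be made finite.

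Our exact values cover complete streams and arbitrary omissions. When the stream is promised to contain a fraction $\alpha$ of the target, with $\rho(K)<\alpha<1$, Theorem~\ref{thm:achieve} gives a guarantee, but we have not determined the optimum for each collection when $\lambda>0$. For upper density we have treated only deterministic algorithms with $\lambda=0$. It would also be interesting to find the corresponding trade-off for the local notions of breadth studied in \cite{kw-banach,kw-local}, and for uncountable collections, where a partition into pods that respects every language need not exist.

\end{document}
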